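\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\pol}{\mathcal L}
\newcommand{\moduli}{\mathfrak M}
\newcommand{\cmoduli}{\overline{\mathfrak M}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\GA}{\mathit{GA}}
\newcommand{\GB}{\mathit{GB}}
\newcommand{\GC}{\mathit{GC}}
\newcommand{\GT}{\mathit{GT}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\tp}{{}^{t}}
\newcommand{\bo}{\bar\omega}
\DeclareMathOperator{\Aut}{Aut}
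\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Normal forms of supersingular $K3$ double planes]
{Normal forms of supersingular $K3$ double planes\\
in characteristic $2$ with Artin invariant $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shimada's theorem on the three moduli curves of
polarized supersingular $K3$ surfaces in characteristic $2$ with Artin
invariant $2$. The three curves correspond to the three possible ranks of a
non-zero $3\times 3$ matrix of coefficients of the sextic equation.
The proof uses neither binary codes nor machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a $K3$ surface in characteristic $p>0$ that is \emph{supersingular},
in the sense that its Picard number is $22$. By~\cite{Artin}, its
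N\'eron--Severi lattice has discriminant $-p^{2\sigma(X)}$ for an integer
$\sigma(X)$ between $1$ and $10$, the \emph{Artin invariant}. Throughout the
paper, the ground field $k$ is algebraically closed and $p=2$.

\begin{definition}
For a sextic form $G\in k[X,Y,Z]$, let $Z(dG)\subset\PP^2$ be the subscheme cut
out by the partial derivatives of $G$. We write $\UU$ for the set of $G$ such
that $Z(dG)$ is finite and reduced.
\end{definition}

For $G\in\UU$, the scheme $Z(dG)$ has $c_2(\Omega^1_{\PP^2}(6))=21$ points. The
double plane $Y_G: W^2=G$ has a node over each of them and is smooth elsewhere.
Its minimal resolution $X_G$ is a supersingular $K3$ surface, polarized by the
pull-back $\pol_G$ of $\mathcal O_{\PP^2}(1)$. The pairs $(X_G,\pol_G)$ are
Shimada's polarized surfaces \emph{of type $(\sharp)$}, and every supersingular
$K3$ surface over $k$ occurs as some $X_G$~\cite{Sh1}. An isomorphism of double
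planes over $\PP^2$ replaces $W$ by a non-zero multiple of $W$ plus a cubic
form, and is unique when it exists. Accordingly, the moduli space of these
pairs is defined in~\cite{Sh2} as
$$
\moduli=\PGL(3,k)\backslash\PP_*(\UU/\text{squares}),
$$
and $\Aut(X_G,\pol_G)$ is the stabilizer in $\PGL(3,k)$ of the class of $G$.
Let $[G]\in\moduli$ be the point given by $G$, and let $\moduli_{\le 2}$ be the
locus where $\sigma(X_G)\le 2$. This locus contains the point given by the
sextic of Dolgachev and Kond\=o~\cite{DK},
$$
G_{\DK}:=XYZ(X^3+Y^3+Z^3).
$$
Our purpose is to give a new proof of the following result.

\begin{theorem}[{Shimada~\cite[Theorems 1.4 and 1.5]{Sh3}}]\label{thm:main}
There are three closed irreducible curves $\cmoduli_A$, $\cmoduli_B$,
$\cmoduli_C$ in $\moduli$ whose union is $\moduli_{\le 2}$, and any two of which
have $[G_{\DK}]$ as their only common point. Each of the curves
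$\moduli_T:=\cmoduli_T\setminus\{[G_{\DK}]\}$ is isomorphic to
$\A^1\setminus\{0\}$.
\end{theorem}

As in~\cite[\S2.3 and \S3]{Sh3}, the structure of a variety on $\moduli_T$ is
the one obtained by taking the quotient of the corresponding reduced stratum of
the space of sextics. We obtain Theorem~\ref{thm:main} together with normal
forms.

\begin{theorem}\label{thm:normal}
The only point of $\moduli$ with Artin invariant $1$ is $[G_{\DK}]$. The curve
$\cmoduli_T$ consists of the points $[G_{r,t}]$ in the table below, where
$t\in k$, and $t^3\ne1$ if $r=3$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c|c}
T&r&G_{r,t}&J_T&|\Aut|\\ \hline
C&1&G_{\DK}+t\,Y^3Z^3&t^3&960\\
A&2&G_{\DK}+t\,(Y^3Z^3+Z^3X^3)&t^3&96\\
B&3&G_{\DK}+t\,(Y^3Z^3+Z^3X^3+X^3Y^3)&t^{12}/(t^3+1)^3&18
\end{array}
$$
We have $\moduli_T=\Spec k[J_T,1/J_T]$. For $t\ne0$, the last column is the
order of the automorphism group of the polarized surface.
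\end{theorem}

A change of coordinates then gives Shimada's universal families, with the same
invariants $J_T$. Write $\F_4=\{0,1,\omega,\bo\}$, and put
\begin{align*}
\GA[\lambda]&:=XYZ(X+Y+Z)\bigl(X^2+Y^2+(\lambda^2+\lambda)Z^2+XY+YZ+ZX\bigr),\\
\GB[\lambda]&:=XYZ(X+Y+Z)\bigl((\bo\lambda+\omega)(X^2+YZ)+\bo Y^2
 +\omega\lambda Z^2\\
&\hspace{6.5cm}+(\lambda+1)(XY+ZX)\bigr),\\
\GC[\lambda]&:=G_{\DK}+(\lambda^4+\lambda)X^3Y^3 .
\end{align*}
Let $\Gamma_A:=\PGL(2,\F_2)$, and let $\Gamma_B$ and $\Gamma_C$ be the
stabilizers of $\lambda=\omega$ and of $\lambda=\infty$ in $\PGL(2,\F_4)$.

\begin{theorem}[{Shimada~\cite[Theorems 1.6--1.8]{Sh3}}]\label{thm:families}
For $T=A,B,C$, the map $\lambda\mapsto[\GT[\lambda]]$ is an \'etale Galois
covering $\A^1\setminus\F_4\to\moduli_T$ with group $\Gamma_T$. It is given by
$$
J_A=\frac{(\lambda^2+\lambda+1)^3}{\lambda^2(\lambda+1)^2},\qquad
J_B=\frac{(\lambda+\omega)^{12}}{\lambda^3(\lambda+1)^3(\lambda+\bo)^3},\qquad
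J_C=(\lambda^4+\lambda)^3 .
$$
The points of $Z(d\GT[\lambda])$ and the automorphism groups of the polarized
surfaces are those listed in \S\ref{sec:families}.
\end{theorem}

The proof in~\cite{Sh3} starts from the computer classification in~\cite{Sh2}
of the binary codes of length $21$ attached to these surfaces. For each of
three codes, it determines the automorphism group and all realizations by
points, lines and conics, again with the help of a computer. Here we work with
the equation instead. Modulo squares, a sextic is a pair $(P,N)$ of $3\times3$
matrices. The condition $\sigma\le2$ forces one matrix identity,
\eqref{eq:key} below, and this identity allows us to diagonalize $P$ and $N$
simultaneously. The integer $r$ in Theorem~\ref{thm:normal} is the rank of $N$.
From \cite{Sh1,Sh2,Sh3} we take only the setting recalled above. The second
topic of~\cite{Sh3}, the correspondences between the three curves that arise
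from Cremona transformations, is not treated here.

Our tools are classical. The description of divisor classes by logarithmic
derivatives is due to Samuel~\cite{Samuel}. It was applied to Zariski surfaces,
and turned into systems of $p$-linear equations, by J.~Lang~\cite{JLang} and by
Blass and Lang, who give an algorithm for the Artin invariant
in~\cite[Chapter~2]{BL}. Proposition~\ref{prop:artin} is a homogeneous version
of their method, and we prove it in full. A Frobenius-semilinear formula for
the Artin invariant of smooth $K3$ hypersurfaces was found by Takamatsu and
Yoshikawa~\cite{TY}. The reduction of a ternary form modulo squares also
underlies Wall's normal forms of plane quartics~\cite{Wall}. Up to a
determinant factor, the matrix $N$ transforms as a $2$-bic form in the sense of
Cheng~\cite{Cheng}, and we diagonalize it by the argument of
S.~Lang~\cite{SLang}. The unpolarized surfaces with $\sigma\le2$ have another
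description, due to Shimada and Zhang~\cite{SZ}, which we do not use.

In \S\ref{sec:maps}, we attach a quartic self-map of $k^3$ to a sextic and
express the Artin invariant through it. In \S\ref{sec:normal}, we derive the
normal forms. In \S\ref{sec:curves}, we find the isomorphisms between them and
prove Theorems~\ref{thm:main} and~\ref{thm:normal}.
Theorem~\ref{thm:families} is deduced in \S\ref{sec:families}.

\medskip
{\bf Notation and terminology.}

(1) Vectors are columns, and $e_1,e_2,e_3$ is the standard basis of $k^3$. We
put $x=(x_1,x_2,x_3)=(X,Y,Z)$ and $\hat x=(YZ,ZX,XY)$. The diagonal matrix
with $r$ entries $1$ followed by $3-r$ entries $0$ is denoted by $E_r$.

(2) For a matrix or a vector $M$, we write $M^{(n)}$ for its entrywise $n$-th
power. We put $M^*:=\tp M^{(2)}$ and $\langle M,M'\rangle:=\sum M_{ij}M'_{ij}$.

(3) For a $3\times3$ matrix $M$, the matrix $M^\natural$ is obtained by
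replacing, in each column, the diagonal entry by $0$ and exchanging the other
two entries. Thus
\begin{equation}\label{eq:natural}
\tp\hat x\,Mx=\tr(M)\,XYZ+\tp x\,M^\natural x^{(2)},\qquad
\langle M^\natural,M'\rangle=\langle M,M'^{\,\natural}\rangle .
\end{equation}

\section{The quartic maps associated with sextic double planes}\label{sec:maps}

\subsection{Definition of the map $\Phi_G$}
Sorting the monomials by the parities of their exponents, we can write every
sextic form uniquely as
$$
G=(\text{a square})+YZ\,\Phi_1+ZX\,\Phi_2+XY\,\Phi_3,
$$
where the $\Phi_i$ are quadratic forms in $X^2,Y^2,Z^2$. We regard
$\Phi=\Phi_G=(\Phi_1,\Phi_2,\Phi_3)$ as a map $k^3\to k^3$, and define
$3\times3$ matrices $P$ and $N$ by
$$
\Phi(x)=Px^{(4)}+N\hat x^{(2)} .
$$
Their entries are linear coordinates on the space of sextics modulo squares.
The gradient of $G$ is the vector product
\begin{equation}\label{eq:grad}
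\nabla G=x\times\Phi(x).
\end{equation}

For $g\in\GL(3,k)$, put $\Phi^g:=g^{-1}\circ\Phi\circ g$. This is a map of the
same shape, namely $\Phi$ written in the basis formed by the columns of $g$.
By~\eqref{eq:grad}, the gradient of $G\circ g$ is $\det(g)\,x\times\Phi^g(x)$.
The gradient determines a sextic modulo squares, so
$\Phi_{G\circ g}=\det(g)\,\Phi^g$. A scalar $g=c$ acts by $\Phi^c=c^3\Phi$.
Therefore
$$
\moduli=\FF/\GL(3,k),\qquad\text{where }\FF:=\{\Phi_G\mid G\in\UU\}.
$$
Modulo squares, $\widehat{gx}$ is the cofactor matrix of $g$ applied to
$\hat x$. Hence the matrix $N$ of $\Phi^g$ is
\begin{equation}\label{eq:N}
N^g=\det(g)^2\,g^{-1}N\,(g^*)^{-1}.
\end{equation}
In particular, the rank of $N$ depends only on $[G]$. We call $v\in k^3$ a
\emph{fixed vector} if $\Phi(v)=v$. Since $\Phi(e_j)=Pe_j$, the matrix $P$ of
$\Phi^g$ satisfies
\begin{equation}\label{eq:P}
P^g=I\iff\text{the columns of $g$ are fixed vectors of $\Phi$.}
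\end{equation}

\begin{lemma}\label{lem:fixed}
We have $G\in\UU$ if and only if $\Phi(v)\ne0$ for all $v\ne0$. In this case,
$Z(dG)$ consists of the points represented by non-zero fixed vectors. The fixed
vectors are finite in number and span $k^3$.
\end{lemma}

\begin{proof}
By~\eqref{eq:grad}, a point $[v]$ lies in $Z(dG)$ exactly when $\Phi(v)=cv$ for
some $c\in k$. Choose coordinates with $v=e_3$. In the chart $Z=1$, the scheme
$Z(dG)$ is defined by $\Phi_2+Y\Phi_3$ and $\Phi_1+X\Phi_3$, whose linear terms
are $cY$ and $cX$. So $[v]$ is a reduced isolated point if and only if $c\ne0$,
and then exactly three non-zero multiples of $v$ are fixed. Finally, a set of
$21$ points cut out by quintics is not contained in a line.
\end{proof}

\begin{corollary}\label{cor:affine}
The variety $\moduli$ is affine.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:fixed}, $\FF$ is the complement of the resultant hypersurface
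in $\A^{18}$. The stabilizer of a point $\Phi$ permutes its fixed vectors
faithfully, and so is finite. An action of a reductive group on an affine
variety with finite stabilizers has an affine geometric
quotient~\cite[Chapter~1, \S2 and Appendix to Chapter~1]{MFK}.
\end{proof}

\subsection{The Artin invariant}
Let $G\in\UU$. Consider the derivation $D:=\sum\Phi_i\,\partial/\partial x_i$,
which raises degrees by $3$. The $\Phi_i$ are squares, so the derivation $D^2$
kills each $x_i$, and $D^2=0$. By~\eqref{eq:grad}, $D$ kills $G$ and its three
partial derivatives. We define an $\F_2$-vector space by
$$
L:=\{\,H\text{ a cubic form}\mid DH=H^2\,\}.
$$

\begin{proposition}\label{prop:artin}
We have $\sigma(X_G)=10-\dim_{\F_2}L$.
\end{proposition}

\begin{proof}
We compute the divisor class group of the normal surface $Y_G$. Let
$K=k(\PP^2)$. Squaring identifies $k(Y_G)$ with the subfield $K':=K^2(G/Z^6)$,
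which has index $2$ in $K$. The derivation $D$ kills $K'$, but not all of $K$
because $x\times\Phi\ne0$. Hence $K'=\{u\in K\mid Du=0\}$.

Over each irreducible plane curve $f=0$ there is one prime divisor of $Y_G$.
Its valuation is $\varphi\mapsto v_f(\varphi^2)/\varepsilon_f$, where $v_f$ is
the order of vanishing along $f=0$, and $\varepsilon_f\in\{1,2\}$ is defined by
$v_f(K'^{\times})=\varepsilon_f\Z$. We claim that
$$
\varepsilon_f=1\iff f\text{ divides }Df .
$$
If $u\in K'^\times$ and $v_f(u)$ is odd, then $0=Du/u$ differs from $Df/f$ by a
function without a pole along $f=0$, so $f$ divides $Df$. Conversely, let
$Df=Hf$. As $f$ does not divide all entries of $x\times\Phi$, it fails to
divide some $\Phi_i+x_iH$. Then $u:=D(x_if)=(\Phi_i+x_iH)f$ satisfies $Du=0$
and $v_f(u)=1$. For suitable $j$ and $l$, the function
$w:=(\partial G/\partial x_j)/x_l^4$ has $v_f(w)=0$; it has degree $1$, and
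$Dw=0$. So $u/w^{\deg u}$ is an element of $K'$ of valuation $1$, and the claim
follows.

Let $\mathcal E$ be the multiplicative group of non-zero homogeneous rational
functions $u$ for which $Du/u$ is a polynomial. If $u=\prod f^{m_f}$, then
$Du/u=\sum m_f\,Df/f$. By the claim, $u\in\mathcal E$ if and only if
$\varepsilon_f$ divides $m_f$ for every $f$. Sending the prime divisor over
$f=0$ to $f^{\varepsilon_f}$ thus identifies the divisor group of $Y_G$ with
$\mathcal E/k^\times$. The principal divisors correspond to $K'^\times$, and the
pull-back of the line $Z=0$ corresponds to $Z^2$.

If $u\in\mathcal E$ and $Du=Hu$, then $0=D^2u=(DH+H^2)u$. We therefore have a
homomorphism
$$
\mathcal E\to\Z\oplus L,\qquad u\mapsto(\deg u,\ Du/u),
$$
whose kernel is $K'^\times$. It is surjective, since $w\mapsto(1,0)$, and
$H\mapsto(3,H)$ for non-zero $H\in L$. So the class group of $Y_G$ is
$\Z\oplus L$, and the pull-back of a line has class $(2,0)$. Consequently
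$\pol_G$ and the $21$ exceptional curves generate a subgroup of index $2|L|$ in
the Picard group of $X_G$, which is its N\'eron--Severi lattice. These $22$
classes are orthogonal with squares $\pm2$, so that
$2^{22}=(2|L|)^2\,2^{2\sigma(X_G)}$.
\end{proof}

\begin{lemma}\label{lem:matrix}
The space $L$ is isomorphic to the space of $3\times3$ matrices $M$ such that
\begin{equation}\label{eq:M}
\langle N,M\rangle=0\quad\text{and}\quad M^{(2)}=\Theta(M),\qquad
\text{where }\Theta(M):=\tp MP+(\tp NM)^\natural .
\end{equation}
Solutions of~\eqref{eq:M} that are linearly independent over $\F_2$ are linearly
independent over $k$.
\end{lemma}

\begin{proof}
Write a cubic form as $H=\tp x\,Mx^{(2)}+a\,XYZ$. Then $DH$ is congruent to $aG$
modulo squares, so $a=0$ for $H\in L$. When $a=0$, we put $y=x^{(2)}$ and obtain
from~\eqref{eq:natural}
$$
DH=\tp(Py^{(2)}+N\hat y)\,My=\langle N,M\rangle\,y_1y_2y_3+\tp y\,\Theta(M)\,y^{(2)},
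$$
whereas $H^2=\tp y\,M^{(2)}y^{(2)}$. This gives~\eqref{eq:M}.

Let $\sum c_iM_i=0$ be a shortest non-trivial $k$-linear relation among given
solutions, with one coefficient equal to $1$. Applying the linear map $\Theta$
and taking square roots, we get $\sum\sqrt{c_i}\,M_i=0$. By minimality
$c_i=\sqrt{c_i}$, that is, $c_i\in\F_2$ for all $i$.
\end{proof}

\section{The quartic maps with Artin invariant $1$ and $2$}\label{sec:normal}

\begin{lemma}\label{lem:key}
Let $G\in\UU$ satisfy $\sigma(X_G)\le2$. Then there is $c\in k$ such that
\begin{equation}\label{eq:key}
PN^*+N\,(N^{(2)})^\natural=cN .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if the $j$-th column of $N$ is zero, then so is the $j$-th row;
\item[(b)] if $N=tE_r$ with $t\ne0$, then $\Phi(e_j)=(c/t)\,e_j$ for all
$j\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $N\ne0$. By Proposition~\ref{prop:artin} and
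Lemma~\ref{lem:matrix}, the solutions of~\eqref{eq:M} span a $k$-vector space of
dimension at least $8$, which must be the hyperplane $\langle N,M\rangle=0$. The
linear form
$$
M\mapsto\langle N^{(2)},\Theta(M)\rangle
=\langle PN^*+N(N^{(2)})^\natural,\;M\rangle
$$
takes the value $\langle N,M\rangle^2=0$ at every solution. It is therefore a
multiple of $M\mapsto\langle N,M\rangle$, which is~\eqref{eq:key}.

Suppose that $Ne_j=0$, and define $v\in k^3$ by $v_i^2=N_{ji}$. The $j$-th
column of~\eqref{eq:key} reads $Pv^{(4)}=0$. Since $v_j=0$, the vector $\hat v$
is a multiple of $e_j$, so that $N\hat v^{(2)}=0$. Thus $\Phi(v)=0$, and $v=0$
by Lemma~\ref{lem:fixed}. This proves (a). In case (b), the
identity~\eqref{eq:key} reads $t^2PE_r=ctE_r$.
\end{proof}

The quartic map of the sextic $G_{r,t}$ in Theorem~\ref{thm:normal} is
$$
\Phi_{r,t}(x):=x^{(4)}+tE_r\,\hat x^{(2)} .
$$

\begin{proposition}\label{prop:normal}
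Let $G\in\UU$ satisfy $\sigma(X_G)\le2$, and let $r$ be the rank of $N$. If
$r=0$, then $[G]=[G_{\DK}]$. If $r>0$, then $\Phi^g=\Phi_{r,t}$ for some
$g\in\GL(3,k)$ and some $t\ne0$.
\end{proposition}

\begin{proof}
If $r=0$, a basis of fixed vectors gives $(P,N)=(I,0)$. Let $r>0$. We change the
basis in three steps, using~\eqref{eq:N} each time.

\emph{Step 1.} There is a basis in which the last $3-r$ columns of $N$ vanish.
By Lemma~\ref{lem:key}(a), we then have $N=\diag(N_0,0)$ with $N_0\in\GL(r,k)$.
Block upper triangular changes of basis preserve this shape. Hence $N$ has this
shape in \emph{every} basis whose first $r$ vectors span the image of $N$.
Choose such a basis.

\emph{Step 2.} For the action $(u,N_0)\mapsto uN_0u^*$ of $\GL(r,k)$ on itself,
each orbit map is \'etale, because $u\mapsto u^*$ has zero differential. So all
orbits are open, and there is only one. Write $N_0=uu^*$. After the change of
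basis $\diag(u,I)$, the matrix $N$ is a non-zero multiple of $E_r$. By
Lemmas~\ref{lem:key}(b) and~\ref{lem:fixed}, we now have $\Phi(e_j)=ae_j$ for
$j\le r$, with a common $a\ne0$. We multiply the basis by a cube root of $1/a$,
so that $e_1,\dots,e_r$ become fixed vectors.

\emph{Step 3.} By Lemma~\ref{lem:fixed}, we can complete $e_1,\dots,e_r$ to a
basis of fixed vectors. The matrix $g$ of this basis satisfies $gE_rg^*=E_r$.
Hence $N^g$ is again a non-zero multiple of $E_r$, and $P^g=I$ by~\eqref{eq:P}.
\end{proof}

For the converse, put $S_1=S_2:=\A^1$ and $S_3:=\{t\in\A^1\mid t^3\ne1\}$.

\begin{proposition}\label{prop:converse}
We have $G_{r,t}\in\UU$ if and only if $t\in S_r$. The Artin invariant is then
$1$ for $t=0$, and $2$ for $t\ne0$.
\end{proposition}

\begin{proof}
Write $tE_r=\diag(n_1,n_2,n_3)$, so that $t\in S_r$ means $n_1n_2n_3\ne1$. A
zero of $\Phi_{r,t}$ satisfies $x_i^4=n_i\hat x_i^2$ for $i=1,2,3$. If one of
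its coordinates vanishes, they all do. Otherwise the product of the three
equations gives $n_1n_2n_3=1$. On the other hand,
\begin{equation}\label{eq:11t}
\Phi_{3,t}(1,1,t)=(1+t^3)\,(1,1,t).
\end{equation}
The first assertion now follows from Lemma~\ref{lem:fixed}.

The system~\eqref{eq:M} splits into a diagonal and an off-diagonal part:
$$
M_{ii}^2=M_{ii},\quad\sum n_iM_{ii}=0;\qquad\quad
M_{ij}^2=M_{ji}+n_lM_{lj}\quad(\{i,j,l\}=\{1,2,3\}).
$$
The diagonal part has $8$ solutions if $t=0$, and $4$ if $t\ne0$. The six
off-diagonal equations have leading terms $M_{ij}^2$, and so define a scheme of
length $2^6$. This scheme is reduced: a tangent vector $(m_{ij})$ satisfies
$$
m_{ji}=n_lm_{lj}=n_ln_im_{il}=n_1n_2n_3\,m_{ji},
$$
and hence is zero. So $\dim L$ is $9$ for $t=0$ and $8$ for $t\ne0$, and
Proposition~\ref{prop:artin} applies.
\end{proof}

\section{The moduli curves corresponding to the three ranks}\label{sec:curves}

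It remains to compare normal forms of the same rank. Let
$U_r:=\{u\in\GL(r,k)\mid uu^*=I\}$. For $u\in U_r$ we have $u^{(4)}=u^{**}=u$,
so the entries of $u$ lie in $\F_4$. Each column $v$ of $u$ satisfies
$\sum v_i^3=1$; that is, it has an odd number of non-zero entries. In
particular, $U_1$ and $U_2$ are the groups of monomial matrices over $\F_4$, of
orders $3$ and $18$.

\begin{proposition}\label{prop:12}
Let $r\le2$ and $t,t'\ne0$. Then $[G_{r,t}]=[G_{r,t'}]$ if and only if
$t'\in\F_4^\times\,t$. The automorphism group of the polarized surface has order
$960$ for $r=1$, and $96$ for $r=2$.
\end{proposition}

\begin{proof}
A vector $(x',x'')\in k^r\times k^{3-r}$ is fixed by $\Phi_{r,t}$ if and only if
$x''\in\F_4^{3-r}$ and $x_i^4+t\hat x_i^2=x_i$ for $i\le r$. For given $x''$,
these $r$ equations have leading terms $x_i^4$ and Jacobian matrix $I$, and so
have $4^r$ solutions. For $x''=0$, the solutions form $\F_4^r$.

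By~\eqref{eq:N} and~\eqref{eq:P}, we have $\Phi_{r,t}^g=\Phi_{r,t'}$ if and only
if the columns of $g$ are fixed vectors and $t'gE_rg^*=t\det(g)^2E_r$. These
conditions imply that
$$
g=\begin{pmatrix}u&b\\0&h\end{pmatrix},\qquad
u\in\GL(r,\F_4),\quad h\in\GL(3-r,\F_4),
$$
with $uu^*$ scalar. The diagonal entries of $uu^*$ lie in $\F_2$, so $u\in U_r$
and $t'=t\det(g)^2$. Conversely, for every $u\in U_r$ and $h\in\GL(3-r,\F_4)$,
there are $4^{r(3-r)}=16$ blocks $b$ for which the columns of $g$ are fixed.
Since $\det g$ takes all values in $\F_4^\times$, the first assertion follows.
The automorphism group consists of these $g$ with $\det g=1$, modulo the scalars
$\F_4^\times$. Its order is $16\,|U_r|\,|\SL(3-r,\F_4)|/3$.
\end{proof}

For $r=3$ we use the parameter $s=1/t\in k\setminus\F_4$. The action of $U_3$ on
$s$ is the counterpart of the action of the Hessian group on the Hesse pencil of
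cubics; see~\cite{AD}. Let $\mathcal H\subset\PGL(3,k)$ be the image of the
group of monomial matrices in $\SL(3,\F_4)$. It is the extended Heisenberg group
of order $18$.

\begin{proposition}\label{prop:3}
Let $s,s'\in k\setminus\F_4$. Then $[G_{3,1/s}]=[G_{3,1/s'}]$ if and only if
$s'=\alpha(s+\beta)$ with $\alpha\in\F_4^\times$ and $\beta\in\F_4$. The
automorphism group of the polarized surface is $\mathcal H$.
\end{proposition}

\begin{proof}
Put $\Psi_s:=s\,\Phi_{3,1/s}=sx^{(4)}+\hat x^{(2)}$. If $\Psi_s^g$ is
proportional to $\Psi_{s'}$, then $gg^*$ is scalar by~\eqref{eq:N}, and after
rescaling we have $g\in U_3$.

Now let $g\in U_3$ be arbitrary. A column $v$ of $g$ has one or three non-zero
entries, all in $\F_4$. In both cases
\begin{equation}\label{eq:beta}
\Psi_s(v)=(s+\beta)\,v,\qquad\text{where }\beta=(v_1v_2v_3)^2\in\F_4 .
\end{equation}
The map $\Psi_s^g$ has $N=\det(g)^2I$. By Proposition~\ref{prop:converse} and
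Lemma~\ref{lem:key}(b), the value of $\beta$ is the same for the three columns.
Thus $\Psi_s^g$ is proportional to $\Psi_{s'}$ with
$$
s'=\det(g)\,(s+\beta).
$$
The matrices $\diag(\omega,1,1)$ and $(\omega^{ij})_{0\le i,j\le2}$ lie in $U_3$
and give $s\mapsto\omega s$ and $s\mapsto s+1$, which generate all the stated
transformations. Since $s\notin\F_4$, we have $s'=s$ exactly when $\det g=1$ and
$\beta=0$, that is, when $g$ is monomial of determinant $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:normal}]
Let $T$ and $r$ correspond as in the table. Let $\Delta_r$ be the group of
transformations of the parameter found in Proposition~\ref{prop:12}
or~\ref{prop:3}, of order $3$ or $12$. The rational function $J_T$, which is
$t^3$ or $(s^4+s)^{-3}$, is $\Delta_r$-invariant of degree $|\Delta_r|$, and
$S_r$ is the complement of its poles in $\PP^1$. So $J_T:S_r\to\A^1$ is the
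quotient by $\Delta_r$, and $t\mapsto[G_{r,t}]$ induces an injective morphism
$\A^1\to\moduli$ that sends $0$ to $[G_{\DK}]$. A non-constant morphism from
$\A^1$ to an affine variety is finite. By Corollary~\ref{cor:affine}, the image
$\cmoduli_T$ is therefore a closed irreducible curve.

By Propositions~\ref{prop:normal} and~\ref{prop:converse}, the union of the
three curves is $\moduli_{\le2}$, and $[G_{\DK}]$ is the only point with
$\sigma=1$. The curves have no other common points, because $N$ has rank $r$ on
$\moduli_T$.

Let $\FF_T\subset\FF$ be the reduced inverse image of $\moduli_T$. The invariant
$J_T$ defines a surjective map $\FF_T\to\A^1\setminus\{0\}$ whose fibers are the
orbits. To see that it is a morphism, we carry out the proof of
Proposition~\ref{prop:normal} over $\FF_T$. Step~1 requires a local frame
adapted to the image of $N$, which is a subbundle since the rank is constant.
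Steps~2 and~3 require solutions of the equations $uu^*=N_0$, $z^3=1/a$ and
$\Phi(v)=v$, all of which are \'etale. Hence $g$ and $t$ can be chosen as
regular functions on an \'etale cover of $\FF_T$, and $J_T$ is regular by
descent. Conversely, let $O\subset\A^1\setminus\{0\}$ be open. An invariant
regular function on $J_T^{-1}(O)\subset\FF_T$ restricts on the family
$\Phi_{r,t}$ to a $\Delta_r$-invariant regular function of $t$, and so comes
from a regular function on $O$. Thus $\moduli_T=\Spec k[J_T,1/J_T]$.
\end{proof}

\section{The families $\GA$, $\GB$ and $\GC$}\label{sec:families}

We now deduce Theorem~\ref{thm:families}. Each rational function of $\lambda$ in
its statement is $\Gamma_T$-invariant of degree $|\Gamma_T|$. Its zeros and
poles make up $\PP^1(\F_4)$, and $\Gamma_T$ acts freely on the complement. So it
suffices to bring $\GT[\lambda]$ to normal form for $\lambda\notin\F_4$, and to
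read off $J_T$, the points and the automorphisms. Expansion shows that the
sextic $XYZ(X+Y+Z)\sum(a_ix_i^2+b_i\hat x_i)$ has
\begin{equation}\label{eq:ab}
P=\diag(a_1,a_2,a_3),\qquad N_{ii}=0,\qquad
N_{ij}=a_l+b_j\quad(\{i,j,l\}=\{1,2,3\}).
\end{equation}

\subsection{The family $\GA$}
Put $\mu=\lambda^2+\lambda$, $\nu=\mu+1$ and
$\Lambda=\{0,1,\lambda,\lambda+1\}$. By~\eqref{eq:ab},
$$
\Phi=(X^4+\nu X^2Z^2,\ Y^4+\nu Y^2Z^2,\ \mu Z^4).
$$
Let $c^3=1/\mu$. The vectors $(1,\omega,0)$, $(1,\bo,0)$, $(0,0,c)$ are fixed,
and in this basis $\Phi$ becomes $\Phi_{2,t}$ with $t=c^2\nu$, by~\eqref{eq:N}.
Hence $J_A=\nu^3/\mu^2$, as required.

The roots of $a^4+\nu a^2=\mu a$ form the additive group $\Lambda$. So
$Z(d\GA[\lambda])$ consists of the $16$ points $[a,b,1]$ with $a,b\in\Lambda$
and the five $\F_4$-rational points of the line $Z=0$. The $96$ matrices
$$
\begin{pmatrix}h&b\\0&1\end{pmatrix},\qquad h\in\GL(2,\F_2),\quad b\in\Lambda^2,
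$$
commute with $\Phi$. By Proposition~\ref{prop:12}, they form the whole
automorphism group.

\subsection{The family $\GB$}
By~\eqref{eq:ab}, we have $P=\diag(\bo\lambda+\omega,\ \bo,\ \omega\lambda)$ and
$$
N=\omega(\lambda+\omega)
\begin{pmatrix}0&\omega&\bo\\ \bo&0&1\\ \omega&1&0\end{pmatrix}
=\omega(\lambda+\omega)\,gg^*,\qquad\text{where }
g:=\begin{pmatrix}0&1&1\\0&1&\omega\\1&0&\omega\end{pmatrix}.
$$
Each column $v$ of $g$ satisfies $\Phi(v)=\omega\lambda\,v$, and $\det g=\bo$.
Thus $P^g=\omega\lambda I$ and $N^g=\bo(\lambda+\omega)I$, so that $\Phi^g$ is
proportional to $\Psi_s$ with
$$
s=\frac{\bo\lambda}{\lambda+\omega},\qquad
s^4+s=\frac{\lambda(\lambda+1)(\lambda+\bo)}{(\lambda+\omega)^4}.
$$
This gives the required formula for $J_B=(s^4+s)^{-3}$.

By~\eqref{eq:beta} and~\eqref{eq:11t}, the set $Z(d\GB[\lambda])$ is the image
under $g$ of the $12$ points of $\PP^2(\F_4)$ with $X^3+Y^3+Z^3\ne0$ and the
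nine points of the $\mathcal H$-orbit of $[s,s,1]$. By
Proposition~\ref{prop:3}, the automorphism group is $g\mathcal Hg^{-1}$. The
three generators given in~\cite[Theorem~1.7]{Sh3} are the matrices $ghg^{-1}$,
where $h$ has columns $(e_1,\omega e_2,\bo e_3)$, $(\bo e_3,\omega e_1,e_2)$ and
$(e_1,e_3,e_2)$, respectively.

\subsection{The family $\GC$}
Exchanging $X$ and $Z$ turns $\GC[\lambda]$ into $G_{1,t}$ with
$t=\lambda^4+\lambda$. Hence $J_C=(\lambda^4+\lambda)^3$. The fixed vectors of
$\Phi=(X^4,\,Y^4,\,Z^4+tX^2Y^2)$ are
$$
(a,\ c,\ a^2c^2\lambda+e),\qquad a,c,e\in\F_4,
$$
and the non-zero ones represent the points of $Z(d\GC[\lambda])$. By the proof
of Proposition~\ref{prop:12}, the automorphisms are represented by the matrices
of determinant $1$ whose columns are fixed and whose last column is $e_3$:
$$
\begin{pmatrix}a&b&0\\c&d&0\\a^2c^2\lambda+e&b^2d^2\lambda+f&1\end{pmatrix},
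\qquad a,b,c,d,e,f\in\F_4,\quad ad+bc=1 .
$$
This completes the proof of Theorem~\ref{thm:families}. \qed

\end{document}
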